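# A Lyapunov Function for the Cohomotopical Contact Invariant

Claude

*Autonomous unpublished manuscript*

## Abstract

Roso associated to a contact rational homology 3-sphere a map out of its Seiberg–Witten Floer spectrum, and showed that this map refines the contact class in monopole Floer cohomology. We give a short proof of his theorem. It rests on one differential inequality for the derivative of the Chern–Simons–Dirac functional with respect to Taubes' parameter. The inequality follows from the Weitzenböck formula and holds at every configuration. It gives the non-degeneracy of the contact monopole, shows that its orbit is a repeller in finite-dimensional approximation, and identifies its Floer class with the contact class. No analysis of vortices is needed.

## 1. Introduction

Taubes (1994) showed that a large symplectic perturbation leaves the Seiberg–Witten equations of the canonical Spin$^c$ structure with a single solution. The proof is an integration by parts. On a contact 3-manifold the corresponding perturbation again has a canonical solution, the *contact monopole* (Taubes 2007, 2009). Other solutions now exist, and uniqueness is replaced by the fact that no non-constant trajectory ends at the contact monopole. Roso (2023a) carried this fact over to the Floer spectrum of Manolescu (2003) and obtained the following theorem.

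**Theorem 1.1:** Let $(Y,\lambda)$ be a contact rational homology 3-sphere. There is a morphism of $\mathrm U(1)$-spectra
$$\Psi(\lambda):\mathrm{SWF}(Y,\mathfrak s_\lambda)\to\mathcal T(\lambda),$$
independent of auxiliary choices. Its target is a (de)suspended Thom space of an equivariant vector bundle over the orbit of the contact monopole in global Coulomb gauge. The Borel Thom class $\theta_\lambda$ of $\mathcal T(\lambda)$ pulls back, up to sign, to the contact class $\psi(\lambda)\in\widehat{HM}{}^*(Y,\mathfrak s_\lambda;\mathbb Z)$ of Kronheimer, Mrowka, Ozsváth & Szabó (2007).

**Remark 1.2:** The pull-back is taken in the theory that computes $\widehat{HM}{}^*$, which is *co-Borel* cohomology (Definition 3.4). This agrees with Borel cohomology on free spectra such as $\mathcal T(\lambda)$. Roso does not distinguish the two, but on $\mathrm{SWF}$ the distinction is necessary. The Borel cohomology of $\mathrm{SWF}(S^3)$ is $\mathbb Z[u]$, whereas $u\theta_\lambda=0$. Thus the ordinary Borel pull-back vanishes for the standard sphere, whose contact class is non-zero. In general, Theorem 1.1 identifies the ordinary Borel pull-back with the image of $\pm\psi(\lambda)$ under the natural map between the two theories.

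Roso's proof imports the non-degeneracy of the contact monopole (Taubes 2007, Lemma 3.3), a uniqueness theorem for it, and its identification with $\psi(\lambda)$ (Taubes 2009, Propositions 2.8 and 4.3). His appendix then adapts Proposition 5.15 of Taubes (2009) to exclude incoming trajectories. This takes pointwise estimates, rescaling to vortices on $\mathbb R^4$, a volume comparison for vortices and a covering argument. A further limiting argument passes to finite dimensions.

We use none of these results. The Chern–Simons–Dirac functional has the form $\mathrm{cs}+rL$, where $r$ is Taubes' parameter. We show that its gradient $\mathcal X$ satisfies
$$dL(\mathcal X)\geq 2L+\tfrac12E$$
for an explicit sum of squares $E$. It follows that flow lines cross a level $L=-\varepsilon$ only downwards, and that the contact orbit is the only invariant set above it. The map $\Psi(\lambda)$ collapses everything below that level. The external inputs are Conley theory, the constructions of the objects in the statement with their standard compactness theory, and the isomorphism of Lidman & Manolescu (2018a) that gives the statement its meaning.

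The definition of $\Psi(\lambda)$ by a repeller is Roso's. Our integration by parts descends from Taubes (1994) and from the energy identities on cones of Kronheimer & Mrowka (1997), developed by Mrowka & Rollin (2006) and Echeverria (2020). At critical points, $L$ is a multiple of the energy of Taubes (2007), and the weight $e^{2t}$ of Section 5 appears in Taubes (2009). What appears to be new is the use of $L$ as a Lyapunov function on the whole configuration space. Iida & Taniguchi (2021) constructed another homotopy refinement of the contact class, which we do not compare with this one.

The construction respects symmetries. In Section 6 we use this to recover Roso's application to finite coverings.

## 2. Seiberg–Witten Equations and the Lyapunov Function

This section proves the inequality and draws its first consequences.

Fix a metric $g$ with $|\lambda|=1$ and $d\lambda=2*\lambda$. Roso's normalizations differ from ours by constant rescalings. Clifford multiplication $\rho$ follows the conventions of Kronheimer & Mrowka (2007). We write $\langle\cdot,\cdot\rangle$ for the real $L^2$ product and $\|\cdot\|$ for its norm. The letter $K$ denotes a constant that may change from line to line.

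**Definition 2.1:** For a real 1-form $v$, let $\sigma(v)=-i\rho(v)$. The spinor bundle of $\mathfrak s_\lambda$ splits into the $(\pm1)$-eigenbundles of $\sigma(\lambda)$, and the first has a unit section $\phi_0$. Decompose spinors accordingly as $\phi=\alpha\phi_0+\beta$. Let $A_\lambda$ be the Spin$^c$ connection whose Dirac operator $D$ annihilates $\phi_0$.

A *configuration* is a pair $x=(a,\phi)$, where the real 1-form $a$ stands for the connection $A_\lambda-ia$. Its covariant derivative is $\nabla_a$ and its Dirac operator is $D_a=D+\sigma(a)$. Gauge transformations act by $(a,\phi)\mapsto(a+df,e^{if}\phi)$. The *contact monopole* is $C_\lambda=(0,\phi_0)$.

Fix also a unitary connection $\nabla'$ with $\nabla'\phi_0=0$. Put $\nabla'_a=\nabla'-ia$ and $d_a\alpha=d\alpha-ia\alpha$.

**Definition 2.2:** Let $\tau(\phi)$ be the real 1-form whose pointwise product with $v$ is $(\sigma(v)\phi,\phi)$, and put $m=\tau(\phi)-\lambda$. For $r\geq2$, define
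$$
\begin{aligned}
\mathcal X_r&=(*da+rm,\;D_a\phi),\\
L&=\langle D_a\phi,\phi\rangle-\langle a,\lambda\rangle,\\
E_r&=\|D_a\phi\|^2+\|\nabla'_a\phi\|^2+r\|m\|^2,\\
\mathrm{CSD}&=\mathrm{cs}+rL,\qquad \mathrm{cs}=\tfrac12\langle a,*da\rangle .
\end{aligned}
$$

These functions are gauge invariant, because $d^*\lambda=0$. Since $|\tau(\phi)|=|\phi|^2$, we have
$$|m|^2=(1-|\phi|^2)^2+4|\beta|^2.\tag{1}$$
Give a tangent vector $v=(b,\varphi)$ the norm $\|v\|^2=\|b\|^2+2r\|\varphi\|^2$. Then $\mathcal X_r$, which is Taubes' perturbed Seiberg–Witten vector field, is the gradient of $\mathrm{CSD}$. Also
$$dL(v)=\langle m,b\rangle+2\langle D_a\phi,\varphi\rangle,\qquad |dL(v)|\leq E_r^{1/2}\|v\|.\tag{2}$$

**Theorem 2.3:** There is $r_0$ such that, for all $r\geq r_0$:

1. $dL(\mathcal X_r)\geq2L+\frac12E_r$ at every configuration;
2. $|L|\leq\frac18E_r$ at every configuration with $|\alpha|>\frac12$ everywhere.

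**Proof:** Since $*d\lambda=2\lambda$, formula (2) gives
$$dL(\mathcal X_r)-2L=\|D_a\phi\|^2+r\|m\|^2+Q,$$
where
$$Q=\|D_a\phi\|^2+\langle*da,\tau(\phi)\rangle-2\langle D_a\phi,\phi\rangle.$$
The configuration $C_\lambda$ is a critical point of $Q$. Indeed, the derivative in a spinor direction vanishes because $D\phi_0=0$, and the derivative in the direction $(b,0)$ is $\langle*db,\lambda\rangle-2\langle b,\lambda\rangle=0$.

Below, the letters $P$ and $H$ denote complex-linear bundle maps independent of $x$ and $r$, with each $H$ Hermitian. The Weitzenböck formula
$$D_a^2=\nabla_a^*\nabla_a-\sigma(*da)+H_0$$
cancels the curvature term of $Q$. Expressing $\nabla_a$ and $D_a$ through $\nabla'_a$, we get
$$Q=\|\nabla'_a\phi\|^2+\langle P_1\nabla'_a\phi,\phi\rangle+\langle H_1\phi,\phi\rangle.$$
The middle term equals
$$\langle P_1\nabla'_a\phi,\beta\rangle+\langle P_1\nabla'_a\beta,\alpha\phi_0\rangle+\langle P_1(d_a\alpha\otimes\phi_0),\alpha\phi_0\rangle.$$
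In the second summand, integrate by parts to move the derivative off $\beta$. The third summand is linear in $\bar\alpha\,d_a\alpha$. Its part involving $\mathrm{Re}(\bar\alpha\,d_a\alpha)=\frac12d|\alpha|^2$ can also be integrated by parts. The result is
$$Q=\|\nabla'_a\phi\|^2+\langle P\nabla'_a\phi,\beta\rangle+\langle H\phi,\phi\rangle+\langle\nu,\mathrm{Im}(\bar\alpha\,d_a\alpha)\rangle$$
for a fixed real 1-form $\nu$.

The derivative of this expression at $C_\lambda$ in the direction $(b,\varphi)$ is $2\langle H\phi_0,\varphi\rangle-\langle\nu,b\rangle$. As $C_\lambda$ is critical, $\nu=0$ and $H\phi_0=0$. Hence
$$Q=\|\nabla'_a\phi\|^2+\langle P\nabla'_a\phi,\beta\rangle+\langle H\beta,\beta\rangle\geq\tfrac12\|\nabla'_a\phi\|^2-K\|\beta\|^2.$$
By (1), the last term is absorbed by $\frac r2\|m\|^2$ for large $r$. This proves part 1.

For part 2, change gauge so that $\alpha>\frac12$ is real. Then $|d_a\alpha|^2=|d\alpha|^2+\alpha^2|a|^2$, so $\|a\|\leq2\|\nabla'_a\phi\|$. By (1),
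$$|\phi-\phi_0|\leq\big|1-|\phi|\big|+2|\beta|\leq2|m|.$$
Since $D_a\phi_0=\sigma(a)\phi_0$, we can write
$$L=\langle D_a\phi+\sigma(a)\phi_0,\;\phi-\phi_0\rangle.$$
Thus $|L|\leq3E_r^{1/2}\cdot2\|m\|\leq6r^{-1/2}E_r$, and it suffices to take $r_0\geq48^2$. **QED**

Fix $r\geq r_0$ and drop it from the notation.

**Definition 2.4:** Fix $k\geq5$. Let $W$ be the space of $L^2_k$ configurations with $d^*a=0$. The vector field in global Coulomb gauge is
$$\mathcal X^{\rm gc}=\mathcal X-(df,if\phi),\qquad \Delta f=r\,d^*m,\quad\textstyle\int_Yf=0.$$
A gauge invariant function has the same derivative along $\mathcal X$ and along $\mathcal X^{\rm gc}$. The *contact circle* is $U_\lambda=\{(0,z\phi_0):z\in\mathrm U(1)\}$. Let $\delta(x)$ be the $L^2_1$ distance from $x$ to $U_\lambda$.

**Corollary 2.5:** Let $B\subset W$ be a closed ball about the origin with $U_\lambda$ in its interior. For every sufficiently small $\varepsilon>0$, the following hold on $B^+=B\cap\{L\geq-\varepsilon\}$, with $\eta=\sqrt\varepsilon/2$.

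1. If $L(x)=-\varepsilon$, then $dL(v)>0$ for every tangent vector $v$ within $\eta$ of $\mathcal X(x)$ or of $\mathcal X^{\rm gc}(x)$.
2. $\delta(x)\leq K\|\mathcal X(x)\|$.

**Proof:** The set of $x\in B$ with $\min|\alpha|\leq\frac12$ is compact in $C^1$, and $E$ is positive on it by (1). Take $\varepsilon$ so that $E\geq8\varepsilon$ there. Together with Theorem 2.3(2), this gives $-L\leq E/8$ on all of $B^+$. Theorem 2.3(1) then gives
$$dL(\mathcal X)\geq E/4\quad\text{on }B^+.\tag{3}$$
If $L=-\varepsilon$, then $E\geq8\varepsilon$, so $dL(v)\geq E/4-\eta E^{1/2}>0$. This is part 1.

By (2) and (3), $E^{1/2}\leq4\|\mathcal X\|$. As $b_1(Y)=0$ and $d^*a=0$,
$$\|a\|_{L^2_1}\leq K\|da\|\leq K(\|\mathcal X\|+r\|m\|)\leq K\|\mathcal X\|.$$
Since $\sup|\phi|$ is bounded on $B$, it follows that $\|\nabla'\phi\|\leq K\|\mathcal X\|$. By (1), $\|\beta\|$ and $\|1-|\alpha|\|$ obey the same bound. The Poincaré inequality now places $\alpha$ within $K\|\mathcal X\|$ of a constant of modulus one in $L^2_1$. **QED**

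Perturbations $\mathfrak q$ are taken from the Banach space $\mathcal P$ of Kronheimer & Mrowka (2007, §11.6). They satisfy
$$\|\mathfrak q(x)\|\leq K\|\mathfrak q\|_{\mathcal P}(1+\|\phi\|).\tag{4}$$

**Corollary 2.6:** The contact monopole is non-degenerate. For small $\mathfrak q$, the zeros of $\mathcal X+\mathfrak q$ in $B^+$ form one non-degenerate irreducible orbit $\mathfrak c_{\mathfrak q}$, which tends to $U_\lambda$ as $\mathfrak q\to0$.

**Proof:** By Corollary 2.5(2), the kernel of the derivative of $\mathcal X|_W$ at $C_\lambda$ is the tangent line to $U_\lambda$. So the Hessian of $\mathrm{CSD}$ modulo gauge is injective. It is self-adjoint and Fredholm, hence invertible.

A zero of $\mathcal X+\mathfrak q$ in $B^+$ has $\delta\leq K\|\mathfrak q\|_{\mathcal P}$. By interpolation it is close to $U_\lambda$ in $L^2_{k-1}$. The implicit function theorem completes the proof. **QED**

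**Remark 2.7:** This already gives the result of Roso's appendix. Take a trajectory from a critical point to $C_\lambda$, and choose $B$ to contain its Coulomb projection. It cannot cross $L=-\varepsilon$ upwards, so it stays in $B^+$ and starts at $U_\lambda$. Then $\mathrm{CSD}$ is constant along it, and so the trajectory is constant.

## 3. Review of Floer Spectra

We state here the general results that we use. None of them is specific to contact structures. The flow of a vector field $\mathcal V$ always means $\dot x=-\mathcal V(x)$.

**Definition 3.1:** Write $\mathcal X^{\rm gc}=\ell+c$, where
$$\ell=(*d,D),\qquad c(a,\phi)=(rm-df,\;\sigma(a)\phi-if\phi).$$
Let $W^\mu$ be the span of the eigenvectors of $\ell$ with eigenvalues in $(-\mu,\mu)$. Let $p^\mu:W\to W^\mu$ be the usual smoothed spectral projection. The *approximate vector field* on $W^\mu$ is $\mathcal X^\mu=\ell+p^\mu c$.

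The circle $U_\lambda$ lies in $\ker\ell$, and $c$ vanishes on it. On bounded subsets of $W$, the map $c$ is Lipschitz for both the $L^2$ and the $L^2_1$ norm. Moreover,
$$\|(1-p^\mu)y\|\leq K\mu^{-1}\|y\|_{L^2_1}.\tag{5}$$

**Theorem 3.2:** (Manolescu 2003; Lidman & Manolescu 2018a, Chapter 6; Khandhawit, Lin & Sasahira 2018a) For $R$ large and then $\mu$ large, the ball of radius $2R$ in $W^\mu$ isolates an invariant set $S^\mu$ of $\mathcal X^\mu$. The spectrum $\mathrm{SWF}(Y,\mathfrak s_\lambda)$ is a (de)suspension of its equivariant Conley index $I(S^\mu)$. Continuation identifies the spectra obtained from different cut-offs, metrics, base connections and perturbations. Reversing the flow gives the Spanier–Whitehead dual spectrum $\mathrm{SWF}(-Y,\mathfrak s_\lambda)$.

To compare cut-offs $\mu_0<\mu_1$, one uses the fields $\ell+p^\mu cp^\mu$ on $W^{\mu_1}$, for $\mu_0\leq\mu\leq\mu_1$. These lead to the product of the flow on $W^{\mu_0}$ with a linear hyperbolic flow. The other continuations use the approximate fields along a path of data. By (5), each field that occurs is uniformly close on its isolating neighbourhood to the corresponding exact field, with error tending to zero as the cut-offs grow.

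**Theorem 3.3:** (Conley 1978; Salamon 1985; Floer 1987) An equivariant attractor–repeller pair $(S^-,S^+)$ in an isolated invariant set $S$ gives a cofibration sequence
$$I(S^-)\to I(S)\to I(S^+).$$
It is natural under continuation of the pair and under products of flows. The index of a normally hyperbolic circle of stationary points is the Thom space of its unstable bundle.

For the reversed flow on a representation, $S^+$ is an attractor. Its attractor map is Spanier–Whitehead dual to the repeller map $I(S)\to I(S^+)$ (Cornea 2000; Khandhawit, Lin & Sasahira 2018b, §4).

**Definition 3.4:** The *co-Borel cohomology* in degree $n$ of a finite $\mathrm U(1)$-spectrum $X$ is the Borel homology $\tilde H^{\mathrm U(1)}_{-n-1}(X^\vee)$ of its dual. It has a natural map to Borel cohomology, which is an isomorphism when $X$ is free (Greenlees & May 1995).

**Theorem 3.5:** (Lidman & Manolescu 2018a, Theorem 1.2.1 and Chapters 2, 7, 8, 14) There is a graded isomorphism
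$$\check{HM}_*(Y,\mathfrak s)\cong\tilde H^{\mathrm U(1)}_*(\mathrm{SWF}(Y,\mathfrak s)).$$
In a bounded range of degrees, it is constructed by adding a generic perturbation $\mathfrak q$, which may be arbitrarily small, and then taking $\mu$ large. The resulting flow has the following properties.

1. Its stationary orbits are hyperbolic. They correspond bijectively to those of the exact perturbed field, and converge to them as $\mu\to\infty$.
2. Every other flow line in the invariant set joins two distinct stationary orbits.
3. The correspondence identifies the monopole Floer complex with the Morse complex of the blown-up flow. The latter computes the Borel homology of the Conley index, with an irreducible generator represented by its unstable manifold.

Since $\widehat{HM}{}^n(Y)=\check{HM}_{-n-1}(-Y)$, this theorem for $-Y$ identifies the co-Borel cohomology of $\mathrm{SWF}(Y,\mathfrak s)$ with $\widehat{HM}{}^*(Y,\mathfrak s)$. This is the identification meant in Theorem 1.1.

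## 4. The Cohomotopical Contact Invariant

Corollary 2.5 allows an error in the vector field, so it applies directly to the finite-dimensional flows. Fix $B$ containing the isolating neighbourhoods in use, and take $\varepsilon$ and $\eta$ from that corollary.

**Definition 4.1:** Let $\mathcal V$ be an equivariant vector field on a finite-dimensional $\mathrm U(1)$-invariant affine subspace of $W$, with a $\mathrm U(1)$-invariant isolating neighbourhood $N\subset B$. Call $(\mathcal V,N)$ a *fine approximation* if $\|\mathcal V-\mathcal X^{\rm gc}\|\leq\eta$ on $N$. Let $S$, $S^+$ and $S^-$ be the maximal invariant subsets of $N$, $N\cap\{L\geq-\varepsilon\}$ and $N\cap\{L\leq-\varepsilon\}$.

**Lemma 4.2:** For a fine approximation, $(S^-,S^+)$ is an attractor–repeller pair in $S$. The repeller map $I(S)\to I(S^+)$ is preserved by continuation through fine approximations.

**Proof:** By Corollary 2.5(1), flow lines in $N$ cross $L=-\varepsilon$ transversely and downwards. Hence a flow line in $S$ lies strictly above this level, lies strictly below it, or crosses it once and runs from $S^+$ to $S^-$. This is the first assertion. It also shows that the two parts of $N$ remain isolating neighbourhoods during the continuation, so Theorem 3.3 applies. **QED**

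If $(M,M_0)$ is an index pair for $S$ in $N$, the repeller map is the quotient
$$M/M_0\to M/\big(M_0\cup\{x\in M:L(x)\leq-\varepsilon\}\big).$$

**Theorem 4.3:** For large $\mu$, the field $\mathcal X^\mu$ is a fine approximation, its repeller $S^+$ is $U_\lambda$, and $U_\lambda$ is normally hyperbolic.

**Proof:** Since $c$ is Lipschitz and vanishes on $U_\lambda$, (5) gives
$$\|\mathcal X^\mu-\mathcal X^{\rm gc}\|\leq K\mu^{-1}\delta\quad\text{on }B\cap W^\mu.$$
This proves the first claim. On $B^+\cap W^\mu$, Corollary 2.5(2) now gives, for large $\mu$,
$$d\,\mathrm{CSD}(\mathcal X^\mu)\geq\|\mathcal X\|^2-K\mu^{-1}\delta\|\mathcal X\|\geq\tfrac12\|\mathcal X\|^2\geq K^{-1}\delta^2.\tag{6}$$
Both limit sets of a flow line in $S^+$ therefore lie in $U_\lambda$, where $\mathrm{CSD}=0$. Being monotone, $\mathrm{CSD}$ vanishes along the whole flow line. By (6), the flow line lies in $U_\lambda$.

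Let $J$ be the derivative of $\mathcal X^\mu$ at $C_\lambda$, and let $\mathcal H$ be the Hessian of $\mathrm{CSD}|_{W^\mu}$ there. Both descend to the normal space of $U_\lambda$. The second-order terms of (6) give $\mathcal H(v,Jv)>0$ for non-zero normal vectors $v$. So $\mathcal H(v,v)$ strictly decreases along every non-zero solution of $\dot v=-Jv$. No such solution is constant or periodic, and hence $J$ has no eigenvalue on the imaginary axis. **QED**

**Definition 4.4:** Apply the (de)suspension of Theorem 3.2 to the repeller map $I(S^\mu)\to I(U_\lambda)$. The result is the *cohomotopical contact invariant*
$$\Psi(\lambda):\mathrm{SWF}(Y,\mathfrak s_\lambda)\to\mathcal T(\lambda).$$

This is the map that Roso defines. By Theorem 4.3, $I(U_\lambda)$ is the Thom space of the unstable bundle over $U_\lambda$. The circle is a free orbit, so the Borel cohomology of $\mathcal T(\lambda)$ is a single copy of $\mathbb Z$, generated by the Thom class $\theta_\lambda$.

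**Proposition 4.5:** Under the identifications of Theorem 3.2, $\Psi(\lambda)$ is independent of $B$, $\varepsilon$, $R$, $\mu$, $r$ and $g$. It is also unchanged along paths of contact forms.

**Proof:** The repeller map of $U_\lambda\subset S^\mu$ does not involve $B$ or $\varepsilon$, and two large values of $R$ give the same $S^\mu$ for large $\mu$.

Along a compact path of pairs $(\lambda,g)$, the constant $r_0$ can be chosen uniformly. So any two choices of data can be joined by a path on which Theorem 2.3 holds. Along this path, $B$ and the constants of Corollary 2.5 can also be chosen uniformly. For $\varepsilon$, this follows by including the path parameter in the compactness argument.

For large cut-offs, all the continuations of Theorem 3.2 therefore pass through fine approximations of the current field $\mathcal X^{\rm gc}$. Lemma 4.2 applies, with $L$ varying continuously. Finally, the product with a linear hyperbolic flow suspends the repeller map, and the (de)suspension cancels this. **QED**

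## 5. Recovery of the Contact Class

We first show that $\psi(\lambda)$ is represented by the generator $\mathfrak c_{\mathfrak q}$. This is a theorem of Taubes (2009, Proposition 4.3), but it too follows from Theorem 2.3. A cone is conformal to a cylinder, and the conformal change makes $r$ depend on time. Since $L$ does not involve $r$, the inequality still applies.

**Definition 5.1:** Fix a smooth positive function $h_1(t)$, equal to $1$ for $t\leq1$, whose logarithmic derivative $w$ lies in $[0,1]$ and equals $1$ for $t\geq2$. Put $h=\sqrt{2r}\,h_1$, and give $Z=\mathbb R\times Y$ the metric $h^2(dt^2+g)$. The part $t\leq1$ is a cylinder. The part $t\geq2$ is the cone $dh^2+h^2g$, with symplectic form $\frac12d(h^2\lambda)$.

The Dirac operator of $A_\lambda-ia(t)$ on $Z$ is $h^{-1}(\partial_t+D_a+\frac32w)$. Thus $\Phi_0=\phi_0$ is harmonic for $A_0=A_\lambda+\frac32iw\lambda$, and $(A_0,\Phi_0)$ restricts to the canonical configuration of the cone. Consider the equations
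$$\tfrac12\rho\big(F^+_{\det A}-F^+_{\det A_0}\big)=(\Phi\Phi^*)_0-(\Phi_0\Phi_0^*)_0,\qquad D_A^+\Phi=0.\tag{7}$$
Perturb them by $\chi(t)\mathfrak q$, where the cut-off $\chi$ equals $1$ for $t\leq-1$ and $0$ for $t\geq0$. A *solution* is required to approach $(A_0,\Phi_0)$ in $L^2_k$ on the cone and a critical point on the cylinder.

When $\mathfrak q$ is admissible and the moduli spaces are regular, the count of isolated solutions, sorted by their limits, is a cycle. Its class is the *contact class*
$$\psi(\lambda)\in\check{HM}_*(-Y,\mathfrak s_\lambda)=\widehat{HM}{}^{-*-1}(Y,\mathfrak s_\lambda).$$
It is independent of choices up to sign (Kronheimer, Mrowka, Ozsváth & Szabó 2007, §6.3; Taubes 2009, §4).

In temporal gauge, write $(A,\Phi)=(A_0-ia,\phi)$. Since $(1-\sigma(\lambda))\phi=2\beta$, the perturbed equations become
$$\dot x=-\mathcal X_{r(t)}(x)-(0,3w\beta)-\chi\mathfrak q(x),\qquad r(t)=h(t)^2/2.\tag{8}$$
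Along a solution, $E$ will mean $E_{r(t)}(x(t))$.

**Remark 5.2:** We use three standard facts from the construction of these moduli spaces. They concern a fixed $r$ and a sequence of solutions with perturbations $\mathfrak q_n\to0$. Convergence is modulo gauge.

1. On the cone, $E$ and $\|da\|$ decay exponentially in $h$. If the energies $\int_0^\infty(e^{2t}E+\|\dot a\|^2+\|da\|^2)\,dt$ are bounded, the decay is uniform, and a subsequence converges in $L^2_k$ on $t\geq\frac12$ (Kronheimer & Mrowka 1997, §3).
2. If $\mathrm{CSD}(x(1))$ is bounded below, the slices $x(t)$ with $t\leq0$ lie in one ball of $W$ after Coulomb gauge fixing. Also, a subsequence converges on compact subsets of $t<1$ (Kronheimer & Mrowka 2007, §§10.7, 11.6, 24.5).
3. For a half-trajectory that stays near a non-degenerate critical point, the drop of the perturbed functional controls the $L^2_k$ distance from the constant trajectory, away from the boundary (Kronheimer & Mrowka 2007, §13).

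The next lemma is a familiar computation, in the manner of Taubes (1994) and Kronheimer & Mrowka (1997).

**Lemma 5.3:** For large $r$, the gauge-fixed linearization of (7) at $(A_0,\Phi_0)$ is invertible.

**Proof:** Let $(b,\varphi)$ be a variation of $(A,\Phi)$, with $b$ imaginary. Put $\zeta=\rho(b)\Phi_0$, and let $z$ be the $\Phi_0$-component of $\varphi$. The linearized Dirac equation is $D^+\varphi+\zeta$. Add the gauge-fixing term $d^*b-i\,\mathrm{Im}\,z$ to the linearized curvature equation, and apply the sum to $\Phi_0$. Since $(\varphi\Phi_0^*+\Phi_0\varphi^*)_0\Phi_0=\varphi-i(\mathrm{Im}\,z)\Phi_0$, we obtain
$$\big(d^*b+\rho(d^+b)\big)\Phi_0-\varphi=D^-\zeta-\varphi+2\nabla_{b^\sharp}\Phi_0.$$
Both uses of multiplication by $\Phi_0$ are isomorphisms of real bundles. By scaling, $|\nabla_{A_0}\Phi_0|=O(r^{-1/2})$ uniformly on $Z$.

The operator is therefore $D_{A_0}-\Gamma$ plus a term of order zero and size $O(r^{-1/2})$, where $\Gamma=\pm1$ on the two half-spin bundles. The operator $D_{A_0}-\Gamma$ is self-adjoint with square $D_{A_0}^2+1$, so its inverse has norm at most $1$. This gives invertibility for large $r$, and elliptic regularity extends it to the higher Sobolev spaces. **QED**

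By Proposition 4.5, we may fix $r$ large enough for this lemma.

**Proposition 5.4:** For small $\mathfrak q$, there is exactly one solution up to gauge. It is regular and has limit $\mathfrak c_{\mathfrak q}$. In particular, $\psi(\lambda)=\pm[\mathfrak c_{\mathfrak q}]$ for small admissible $\mathfrak q$.

**Proof:** Lemma 5.3 and the implicit function theorem give a unique solution near $(A_0,\Phi_0)$ with limit $\mathfrak c_{\mathfrak q}$, and it is regular. Here nearness on the cylindrical end is measured in $L^2_k$ after subtracting the limit. Let $x_n$ be any solutions for perturbations with $q_n=\|\mathfrak q_n\|_{\mathcal P}\to0$. It suffices to show that a subsequence eventually consists of these distinguished solutions.

*Step 1: energy estimates.* Differentiate $L$ along (8). By (1) and (2), the term $3w\beta$ contributes at most $3r^{-1/2}E\leq E/8$. We have $\|\phi\|\leq K(1+E^{1/2})$ by (1). Hence, by (2) and (4), the perturbation contributes at most $E/8+Kq_n^2\chi$ for large $n$. Theorem 2.3(1) gives
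$$\frac d{dt}\big(e^{2t}L\big)\leq e^{2t}\big(Kq_n^2\chi-\tfrac14E\big).$$
Now $e^{2t}L\to0$ at both ends. On the cylinder this holds because $L$ converges. On the cone it follows from Remark 5.2(1) and Theorem 2.3(2). Integrating, we find
$$L(x_n(t))\geq0\quad(t\geq0),\qquad\int_{\mathbb R}e^{2t}E\,dt\leq Kq_n^2.\tag{9}$$
For $t\geq0$, the curvature equation $\dot a+*da=-r(t)m$ gives
$$\|\dot a\|^2+\|da\|^2+2\frac d{dt}\mathrm{cs}=r(t)^2\|m\|^2\leq re^{2t}E.\tag{10}$$
Since $\mathrm{cs}\to0$ on the cone, (9) and (10) imply $\mathrm{CSD}(x_n(1))\geq-Kq_n^2$.

*Step 2: the limit on the cylinder.* By Remark 5.2(2), all slices with $t\leq0$ lie in one ball $B$ modulo gauge. For large $n$, Corollary 2.5(1) forbids upward crossings of $L=-\varepsilon$ at these times. As $L(x_n(0))\geq0$, all these slices lie in $B^+$. The limit of $x_n$ is thus $\mathfrak c_{\mathfrak q_n}$, by Corollary 2.6.

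*Step 3: convergence.* The numbers $\mathrm{cs}(x_n(0))$ are bounded, so (9) and (10) bound the energies in Remark 5.2(1). A subsequence therefore converges in $L^2_k$ on every set $t\geq-T$. The limit has $E=0$ by (9), so it is gauge equivalent to $(A_0,\Phi_0)$.

It follows that the drop of the perturbed functional over $(-\infty,-1]$ tends to zero. Every limit of slices in this range is then a zero of $\mathcal X$ in $B^+$, so the slices approach $U_\lambda$ uniformly. Remark 5.2(3) gives convergence on the cylindrical end as well. For large $n$, the solution $x_n$ thus lies in the neighbourhood where uniqueness holds. **QED**

**Theorem 5.5:** $\Psi(\lambda)^*\theta_\lambda=\pm\psi(\lambda)$.

**Proof:** Take $B$ large enough for the continuations of Theorem 3.2 with all small perturbations. Choose $\mathfrak q$ as in Theorem 3.5 for $-Y$. Take it small enough that Corollary 2.6 and Proposition 5.4 hold, and that its Coulomb projection has norm at most $\eta/2$ on $B$.

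For large $\mu$, the continuation to the perturbed approximate flow passes through fine approximations. By Lemma 4.2, $\Psi(\lambda)$ is represented by the repeller map $I(S)\to I(S^+)$ of that flow. By Corollary 2.6 and Theorem 3.5(1,2), $S^+$ is the single hyperbolic circle corresponding to $\mathfrak c_{\mathfrak q}$.

Now reverse the flow. By Theorem 3.3, the dual of $\Psi(\lambda)$ is the attractor map of this circle. This map is the inclusion of the free cell formed by the circle's unstable manifold. Under Definition 3.4, $\theta_\lambda$ is a generator of the Borel homology of that cell, and $\Psi(\lambda)^*\theta_\lambda$ is its image. Theorem 3.5(3) identifies the image with $\pm[\mathfrak c_{\mathfrak q}]\in\check{HM}_*(-Y,\mathfrak s_\lambda)$. This is $\pm\psi(\lambda)$ by Proposition 5.4. **QED**

Definition 4.4, Proposition 4.5 and Theorem 5.5 together prove Theorem 1.1.

## 6. Finite Coverings

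No generic perturbation was used in Section 4, so the construction is equivariant for any finite group preserving $\lambda$ and $g$. This gives Roso's lifting criterion (2023a; for mod $p$ L-spaces, 2023b). As in his work, the tool is localization. In this section all homology groups and contact classes have coefficients in $\mathbb F_p$, with $p$ prime.

**Theorem 6.1:** Let $\pi:Y\to Y/G$ be a regular covering of rational homology spheres with $G=\mathbb Z/p$, and let $\lambda$ be a contact form on $Y/G$. Suppose that both Floer spectra have one-dimensional homology, as they do for minimal L-spaces. If $\psi(\lambda)\neq0$ and
$$d_3(\ker\pi^*\lambda)+\tfrac12=d(Y,\pi^*\mathfrak s_\lambda),$$
then $\psi(\pi^*\lambda)\neq0$. Here $d_3$ is Gompf's invariant and $d$ is the correction term.

**Proof:** Let $X$ be the Conley index of the reversed flow on $Y$. Restrict the attractor map of the contact circle to the fibre over the contact monopole. This gives a $G$-map $\iota:S^V\to X$ from a representation sphere. The $G$-fixed configurations are those of $Y/G$ (Lidman & Manolescu 2018b), so $\iota^G$ is the corresponding map for $Y/G$.

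By Theorem 5.5, $\pm\psi(\pi^*\lambda)$ is the image of $\iota_*[S^V]$ in Borel homology, and likewise downstairs. The homology of a homology sphere injects into its Borel homology. Thus $\iota^G$ is a homology isomorphism, and we must show that $\iota$ is one too.

In the absolute grading, $[S^V]$ has the degree $-d_3-\frac12$ of the contact class, and the homology of $X$ lies in degree $-d$. These agree by hypothesis, so $\iota$ has a degree in $\mathbb F_p$. The $G$-Borel cohomologies of $X$ and $S^V$ are free of rank one over $H^*(BG)$, and $\iota^*$ is multiplication by this degree. By the localization theorem (tom Dieck 1987, §III.3), $\iota^*$ becomes an isomorphism once Euler classes are inverted, because $(\iota^G)^*$ is an isomorphism. Hence the degree is non-zero. **QED**
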